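\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Almost non-negative curvature in cohomogeneity three]
{Rational ellipticity of almost non-negatively curved manifolds of cohomogeneity three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed simply connected manifold with an isometric action of cohomogeneity three is rationally elliptic whenever the orbit space, scaled to diameter one, has curvature bounded below by a certain universal negative constant. This proves the conjecture of Grove and Halperin on almost non-negative curvature for such actions. As a corollary, these manifolds satisfy $\chi(M)\ge 0$, with strict inequality exactly when their rational cohomology is concentrated in even degrees.
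\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed simply connected manifold, and let $G$ be a compact connected Lie group acting on it with principal orbits of codimension three. We ask when $M$ is \emph{rationally elliptic}, that is, when $\pi_*(M)\otimes\QQ$ has finite dimension. This is not automatic, as circle actions on $(S^2\times S^2)\#(S^2\times S^2)$ show. A conjecture attributed to Bott predicts that non-negative sectional curvature implies rational ellipticity. Grove and Halperin proposed that \emph{almost non-negative curvature} is already enough; this means that for every $\eps>0$ there is a metric with $\sec\cdot\diam^2\ge-\eps$. Manifolds of cohomogeneity zero or one are always rationally elliptic \cite{GH}. For invariant metrics of cohomogeneity two, the conjecture was proved by Grove, Wilking and Yeager \cite{GWY}. Our main result settles the next case, in a uniform way.

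\begin{thm}\label{main}
There exists $\eps>0$ with the following property. Let a compact connected Lie group $G$ act isometrically and with cohomogeneity three on a closed simply connected Riemannian manifold $M$. If the Alexandrov space $X=M/G$ has curvature at least $-\eps/(\diam X)^2$, then $M$ is rationally elliptic.
\end{thm}

The constant depends neither on $G$ nor on $\dim M$. Lower curvature bounds pass from $M$ to $X$, so together with \cite{GH} and \cite{GWY} we obtain:

\begin{cor}\label{cor1}
A closed simply connected $G$-manifold of cohomogeneity at most three which has almost non-negatively curved invariant metrics is rationally elliptic.
\end{cor}

The closest earlier results are due to Khalili Samani and Radeschi. They proved rational ellipticity in cohomogeneity three if the curvature is non-negative and all slice representations are polar \cite{KR1}, and if the curvature is positive and $X$ has no boundary \cite{KR2}. Theorem \ref{main} contains both statements. Torus actions in almost non-negative curvature and low dimensions are studied in \cite{HS} and \cite{Ba}. Note that an extension to cohomogeneity four would include the conjecture for $4$-manifolds without any symmetry.

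Goertsches and Mare \cite[Corollary 1.4]{GM} showed that in cohomogeneity one the conditions $\chi(M)>0$ and $H^{\rm odd}(M)=0$ are equivalent, and that this fails in cohomogeneity two. By standard properties of elliptic spaces \cite[Section 32]{FHT}, the curvature assumption restores the equivalence:

\begin{cor}
If $M$ is as in Theorem \ref{main} or Corollary \ref{cor1}, then $\chi(M)\ge0$ and $\dim H^*(M;\QQ)\le 2^{\dim M}$. Moreover, $\chi(M)>0$ if and only if $H^{\rm odd}(M;\QQ)=0$.
\end{cor}

Our starting point is the method of \cite{GM}: one cuts out tubes around the singular orbits and computes the Borel construction from a Mayer--Vietoris sequence which breaks into short exact pieces. If $X$ has no boundary, this produces an explicit Cohen--Macaulay ring, which is a complete intersection when there are at most four singular orbits (Proposition \ref{MV}). If $X$ has boundary, we replace the two singular orbits of \cite{GM} by two invariant submanifolds and use \cite{GH}. The remaining orbit spaces are quotients of homogeneous spaces. For them we count geodesics, following Gromov \cite{Gr}, Paternain \cite{Pa} and \cite{KR1}. These three criteria are proved in Section \ref{criteria}.

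It then has to be shown that one of the criteria always applies. The difficulty is that $X$ may collapse, and that the soul theorem, the splitting theorem and the equality case of Toponogov's theorem are not at our disposal. Counting very singular points by angle sums goes back to Hsiang and Kleiner \cite{HK}. Grove and Wilking \cite{GW} combined this with branched coverings and discussed the case of four points, and Harvey and Searle \cite{HS} adapted the technique to almost non-negatively curved $4$-manifolds. The new tool here is Proposition \ref{edges}, which controls singular curves even under collapse. The theorem is deduced in Section \ref{proof}.

\section{Orbit spaces of dimension three}

From now on $M$ is closed and simply connected, $G$ is compact and connected, and $X=M/G$ has dimension three. Cohomology has rational coefficients, and ``elliptic'' means rationally elliptic.

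\subsection{Links}\label{links}
Let $x\in X$ be an orbit with isotropy group $K$ and slice $V$. The \emph{link} of $x$ is the space of directions $S(V)/K$. For real numbers $p,q\ge1$, let $S_{p,q}$ be the $2$-sphere with the metric
\[
d\rho^2+\Bigl(\frac{p^2}{\sin^2\rho}+\frac{q^2}{\cos^2\rho}\Bigr)^{-1}d\theta^2,
\qquad 0\le\rho\le\pi/2,\quad \theta\in\RR/2\pi\ZZ .
\]
Its two \emph{poles} are at distance $\pi/2$ and have cone angles $2\pi/p$ and $2\pi/q$. The space $S_{1,1}$ is the round sphere of radius $1/2$, and distances do not increase when $p$ or $q$ grows. For integers $p,q$, the space $S_{p,q}$ is the quotient of $S^3\subset\CC^2$ by the group $\{(z,w)\in T^2: z^pw^q=1\}$.

If the identity component $K_0$ acts on $V$ as a polar group, then $X$ is a Riemannian orbifold near $x$ \cite{LT}, and $S(V)/K_0$ is the unit sphere or a chamber of a Weyl group. Otherwise we call $x$ \emph{special}. By Straume's classification \cite{St} (see also \cite[Section 3.3]{GL}), either $K_0$ acts as a circle on $\CC^2$ and $S(V)/K_0=S_{p,q}$, or $S(V)/K_0$ is one of the following:
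\begin{itemize}
\item[($\ty a$)] a hemisphere of $S_{1,1}$;
\item[($\ty b$)] the quotient of $S_{2,1}$ by $\theta\mapsto-\theta$, a disk with one corner of angle $\pi/2$;
\item[($\ty c$)] a lune in $S_{1,1}$ with angle $\pi/2$;
\item[($\ty d$)] a triangle in $S_{1,1}$ with angles $\pi/2,\pi/2,\pi/2$;
\item[($\ty e$)] a triangle in $S_{1,1}$ with angles $\pi/2,\pi/2,\pi/3$.
\end{itemize}
Special orbits are isolated and have codimension at least four.

\begin{lem}\label{simply}
The group $K/K_0$ preserves the orientation of $S(V)/K_0$, and $X$ is the complement of finitely many open balls in $S^3$. The interior of $X$ without its special points is simply connected as an orbifold.
\end{lem}

\begin{proof}
Remove the special orbits; then $M$ stays simply connected. The charts $V/K_0$ with the effective actions of $K/K_0$ make the quotient an orbifold with boundary and corners. Every connected covering of this orbifold pulls back to a connected covering of the manifold. So the orbifold is simply connected, and in particular orientable. It follows that $X$ is a compact simply connected $3$-manifold, and we apply the Poincar\'e conjecture.
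\end{proof}

The closures of the two-dimensional strata are the \emph{faces} of $X$; they cover $\partial X$. Strata of dimension one and zero are called \emph{edges} and \emph{vertices}. An interior edge with cone angle $2\pi/n$, or a boundary edge with dihedral angle $\pi/n$, has \emph{label} $n$. The boundary edges have labels $2,3,4$ or $6$ and form a graph $\Gamma\subset\partial X$.

A boundary vertex at which $K/K_0$ acts trivially is either a trivalent orbifold vertex, with labels $(2,2,n)$, $(2,3,3)$ or $(2,3,4)$, or a special point of type $\ty a,\ty b,\ty c,\ty d,\ty e$. The latter have valence $0,1,2,3,3$ in $\Gamma$. At any other boundary vertex exactly one interior edge ends, and the possibilities are these:
\begin{itemize}
\item $\ty o_n$ and $\ty a_n$, the quotients of a unit hemisphere and of $\ty a$ by $\ZZ_n$. They lie inside a face, and the interior edge has label $n$. We put $\ty a_1=\ty a$.
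\item $\ty t_2$ and $\ty c'$, the quotients of a unit lune and of $\ty c$ by $\ZZ_2$. They are leaves of $\Gamma$, and the interior edge has label $2$.
\item $\ty t_3$ and $\ty d'$, the quotients of a unit octant and of $\ty d$ by $\ZZ_3$. They are leaves of $\Gamma$, and the interior edge has label $3$.
\end{itemize}

The link of an interior special point is either some $S_{p,q}$, or the quotient of $S_{1,1}$ by a non-cyclic rotation group, which has diameter at most $\pi/4$. The other interior vertices have links $S^2/\Lambda$ with $\Lambda\subset SO(3)$ non-cyclic. If $\Lambda$ is dihedral, the diameter is $\pi/2$. Otherwise it is at most $\arccos\frac13$. Indeed, for unit vectors $u,v$ the numbers $a=\langle u,\lambda v\rangle$, $\lambda\in\Lambda$, then have mean $0$ and mean square $\frac13$. If $\mu$ is their maximum, averaging $(1+a)(\mu-a)\ge0$ gives $\mu\ge\frac13$.

\subsection{Branched coverings}
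Let $W$ be the Coxeter group with one generator $s_F$ for each face $F$, in which the order of $s_Fs_{F'}$ is the least label of an edge between $F$ and $F'$. This order is infinite if there is no such edge. The generators with $x\in F$ span a finite subgroup $W_x$. The \emph{development} of $X$ is the quotient of $W\times X$ in which $(w,x)\sim(w',x)$ whenever $w^{-1}w'\in W_x$. If there is no face, it is $X$. If there is one face, it is the double $DX\cong S^3$.

In the latter case we also use the double covering of $DX$ branched along a simple closed curve made of edges, and the $\ZZ_2^2$-coverings branched along two disjoint such curves or along a theta graph. We call the development, these branched coverings and their ordinary coverings \emph{admissible}. Their \emph{special points} are the preimages of the special points of $X$. All cone angles in an admissible space are at most $2\pi$.

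Let $\Sigma(\vartheta)$ be the spherical suspension of a circle of length $\vartheta$. An \emph{edge} of an admissible space is a maximal curve of points with link $\Sigma(\vartheta)$, $\vartheta<2\pi$. For instance, an edge of $X$ ending at a point of type $\ty o_n$ continues in the development as its own mirror image.

\begin{lem}\label{admissible}
If $X$ has curvature at least $-\eps$, then so does every admissible space $Z$. The link of a special point of $Z$ has a map to $S_{1,1}$ which does not decrease distances. In particular, the three mutual distances of any three directions there add up to at most $\pi$.
\end{lem}

\begin{proof}
The link of a special point is some $S_{p,q}$ with $p,q\ge1$, or a surface of curvature $4$ with cone angles at most $2\pi$. This gives the last two assertions.

Let $Z_0$ be the set of points whose link is the unit sphere. Near such a point $Z$ is an orbifold chart of $X$, so $Z_0$ is a Riemannian manifold with $\sec\ge-\eps$. A shortest path can pass through a point only if the link has diameter $\pi$. Hence a shortest path through a point outside $Z_0$ runs along an edge and cannot leave it. Thus $Z_0$ is convex. By \cite{Pe1}, the completion of a geodesic space which locally has curvature at least $-\eps$ has the same bound globally.
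\end{proof}

\section{Criteria for rational ellipticity}\label{criteria}

No curvature assumption is made in this section. We write $M_G=EG\times_GM$. This space is simply connected, and $M$ is elliptic if and only if $\pi_*(M_G)\otimes\QQ$ has finite dimension.

\subsection{The Mayer--Vietoris sequence}

\begin{prop}\label{MV}
If $X$ has no boundary and at most four special points, then $M$ is elliptic.
\end{prop}

\begin{proof}
Each isotropy group acts on its slice through a finite group, or through a finite extension of a circle acting on $\CC^2$. The circle is central in this extension, since an element inverting it would reverse the orientation of the link. In both cases the kernel of the slice representation is a principal isotropy group. Fix one such group $H$. Sending a point to this kernel defines a $G$-map $M\to G/N_G(H)$. Let $N$ be its fibre and put $L=N_G(H)/H$. Then $N/L=X$, and there is a fibration $BH\to M_G\to N_L$. So $N_L$ is simply connected, and it suffices to study its rational homotopy.

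Let $m$ be the number of special points. If $m=0$, then $H^*_L(N)=H^*(S^3)$ and we are done. Otherwise cover $N$ by tubes around the special orbits and by their complement. On the complement the isotropy groups are finite, so its equivariant cohomology is $H^*(Y)$, where $Y$ is $S^3$ minus $m$ balls. The $j$-th tube has equivariant cohomology $\QQ[u_j]$ with $\deg u_j=2$. By the Gysin sequence, its boundary has equivariant cohomology $\QQ[u_j]/(u_j^2)=H^*(S^2)$. As in \cite[Section 4]{GM}, the restriction maps are onto, so the Mayer--Vietoris sequence becomes
\[
0\longrightarrow H_L^*(N)\longrightarrow H^*(Y)\oplus\bigoplus_{j=1}^m\QQ[u_j]
\longrightarrow\bigoplus_{j=1}^m H^*(S^2)\longrightarrow0 .
\]
After rescaling the $u_j$ we obtain
\[
H^*_L(N)=\Bigl\{(f_j)\in\bigoplus_j\QQ[u_j] : f_1(0)=\dots=f_m(0),\ \sum_jf_j'(0)=0\Bigr\}.
\]
For $m=1$ this is $\QQ[u^2,u^3]$, and for $m=2$ it is $\QQ[u,v]/(v^2-u^2v)$. For $m=3$ it is the coordinate ring of three points of the projective line. For $m=4$ it is the coordinate ring of four points in general position in the projective plane, which are cut out by two conics. All these rings are complete intersections. The Koszul complex of the relations is therefore a finitely generated Sullivan model of $N_L$.
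\end{proof}

\subsection{Two disk bundles}
A direction at $x$ is \emph{linear} if the preimage in $V$ of the corresponding ray is a subspace. If $V$ has no fixed vectors, then the directions at distance at least $\pi/2$ from a given set of directions come from an invariant subspace, namely the orthogonal complement of the corresponding orbits. Applying this to the complement of the fixed vectors, we find these linear directions:
\begin{itemize}
\item the poles of $S_{p,q}$, and all boundary directions at $\ty a$;
\item the two poles at $\ty b$, and the two corners at $\ty c$;
\item the edge directions at an orbifold vertex $(2,2,2)$;
\item the directions in a face perpendicular to a boundary edge of label $2$;
\item the inner normal of a face, at an ordinary point or at $\ty o_n$.
\end{itemize}
The boundary directions at $\ty o_2$ and the direction of the boundary edge at $\ty t_2$ are linear as well, because they come from lines fixed by $K_0$.

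A \emph{cell} in $X$ is one of the following: a point; an embedded arc whose interior lies in one stratum and which leaves its ends radially in linear directions; or a face without special points, all of whose edges have label $2$ and separate it from other faces. By the slice theorem, the preimage of a cell is a closed invariant submanifold of codimension at least two.

We say that two disjoint cells $\gamma_-,\gamma_+$, not both faces, \emph{split} $X$ if the complement of their regular neighborhoods is a product $Y\times[0,1]$ as a stratified space. Suppose that $X$ is a ball with regular interior and that $\gamma_\pm\subset\partial X$ are contractible. Then the condition only says that $\gamma_-\cup\gamma_+$ contains all vertices, and that every remaining piece of an edge runs from $\gamma_-$ to $\gamma_+$.

\begin{prop}\label{split}
If two cells split $X$, then $M$ is elliptic.
\end{prop}

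\begin{proof}
By the covering homotopy theorem of Palais \cite[Section II.7]{Br}, the product structure lifts to $M$. So $M$ is the union of two disk bundles over the preimages $B_\pm$ of $\gamma_\pm$. One of $B_\pm$ has cohomogeneity at most one. Its higher rational homotopy therefore has finite dimension \cite{GH}, and so does that of the common sphere bundle $S$. By \cite{GH}, the same is true of the homotopy fibre of $S\to M$.
\end{proof}

\subsection{Model actions}
A \emph{model} is a three-dimensional quotient $N/L$, where $N$ is a compact normal homogeneous space and $L$ is a compact, possibly disconnected, group of isometries. The next result is a variant of the main theorem of \cite{KR1}, in which the two quotients are assumed to be isometric.

\begin{prop}\label{model}
Suppose that a homeomorphism from $X$ to a model $N/L$ sends every point to a point with an isometric link. Then $M$ is elliptic.
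\end{prop}

\begin{proof}
We may assume that the homeomorphism is an orbifold diffeomorphism away from the special points, and an isometry of cones in slice coordinates near them. This is the usual smoothing in dimension three. Every diffeomorphism of a link is isotopic to an isometry, so one starts with isometries of cones at the vertices, and extends along the edges, the faces and the rest. We identify $X$ with $N/L$.

{\it Step 1: metrics.} In slice coordinates at a special orbit of $N$, consider the block of the inverse metric which acts on differentials of invariant functions. It differs from the Euclidean one by $O(r^2)$, where $r$ is the distance to the orbit. Cut off this difference inside the tubes of radius $\delta$. We get invariant metrics on $N$ which converge to the given one in the $C^1$ topology as $\delta\to0$. Their quotient metrics $\bar g_\delta$ are the cone metrics near the special points.

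Locally, $\bar g_\delta$ is induced by a $G$-invariant metric on $M$. This is clear at special points. At the other points it follows from Mendes' theorem \cite{Me}, by which a Weyl group invariant metric on a section of a polar action extends to an invariant metric with the same quotient. The inverse of a quotient metric depends linearly on the inverse of the metric upstairs. So we can glue the inverses with an invariant partition of unity, and obtain a metric $g_\delta$ on $M$ which induces $\bar g_\delta$.

Fix an invariant metric $g$ on $M$. The metrics $\bar g_\delta$ are uniformly bi-Lipschitz to its quotient. Hence $g_\delta^{-1}\ge c\,g^{-1}$ on the covectors which annihilate the orbits, with $c>0$ independent of $\delta$. (At singular orbits this follows by continuity.) Add to $g_\delta^{-1}$ a large multiple of $\sum\xi_i\otimes\xi_i$, where the $\xi_i$ are the action fields of an orthonormal basis of the Lie algebra of $G$. This does not change the quotient. By compactness we can thus achieve $g_\delta\le Cg$, with $C$ independent of $\delta$.

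{\it Step 2: geodesics.} For regular points $x,y\in X$, let $n_R(x,y)$ be the number of horizontal geodesics in $N$ of length at most $R$ from a fixed point over $x$ to the orbit $y$. The exponential map of $N$ is $1$-Lipschitz, since it comes from that of a bi-invariant metric. The area formula gives $\int_Xn_R(x,y)\,dy\le\frac43\pi R^3$. By the Borel--Cantelli lemma, almost every pair $(x,y)$ satisfies $n_R(x,y)\le R^4$ for all large $R$.

Let $\delta$ run through a sequence tending to zero. The pairs joined by a horizontal geodesic through a special orbit form a set of dimension at most four in $X\times X$. So we can choose $(x,y)$ outside these sets, for $N$ and for every $(M,g_\delta)$. By Sard's theorem we may also assume that, in every $(M,g_\delta)$, the points over $x$ are not focal points of the orbit $y$.

Horizontal geodesics avoiding the special orbits correspond, both in $M$ and in $N$, to orbifold geodesics in $X$. Fix $R$. For small $\delta$, no $\bar g_\delta$-geodesic from $x$ to $y$ of length at most $R$ enters the region where the metric was changed. Otherwise $C^1$ convergence would produce a horizontal geodesic in $N$ from $x$ to $y$ through a special orbit. Hence, for large $R$ and small $\delta$, there are at most $R^4$ horizontal geodesics of length at most $R$ in $(M,g_\delta)$ from a point over $x$ to the orbit $y$. All of them are nondegenerate.

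{\it Step 3: Morse theory.} Let $P$ be the space of paths in $M$ from this point to the orbit $y=G/H$. By Gromov's theorem (\cite{Gr}, \cite[Chapter 5]{Pa}), the $k$-skeleton of $P$ can be deformed into paths of $g$-length at most $C'k$. The proof, which collapses the $1$-skeleton of a triangulation of $M$, applies with the orbit as a subcomplex. Since $g_\delta\le Cg$, Step 2 shows that the inclusion of the $k$-skeleton factors, up to homotopy, through a complex with $O(k^4)$ cells.

The pullback of $G\to G/H$ to $P$ is a principal $H$-bundle whose total space is equivalent to $\Omega M_G$. So the Betti numbers of $\Omega M_G$ grow at most polynomially. By the Milnor--Moore theorem, so do the ranks of the homotopy groups of $M$. If $M$ were not elliptic, their partial sums would grow exponentially \cite[Section 33]{FHT}.
\end{proof}

We will need the following models. The dihedral group of order $2n$ is denoted by $I_2(n)$.

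\begin{ex}\label{toric}
Let $N$ be $S^5\subset\CC^3$ or $\{|z_1|^2+|z_3|^2=|z_2|^2+|z_4|^2=1\}\subset\CC^4$, and accordingly let $n=3$ or $4$. Let $Z(k_1,\dots,k_n)$ be the quotient of $N$ by $\{z\in T^n:\prod z_j^{k_j}=1\}$. It is the product of the $n$-gon $N/T^n$ with a circle, where the circle is collapsed over the sides. The $j$-th side has label $k_j$ (label $1$ means no edge), and the corners are the special points. Complex conjugation reflects the circle; let $T(k_1,\dots,k_n)$ be the resulting quotient. Permutations of the coordinates realize the symmetries of the labelled polygon. Let $\iota=(12)(34)$ and $\iota'=(14)(23)$ be the reflections of the square in its diagonals. We obtain the following balls, where $k\in\{2,3\}$.
\begin{itemize}
\item[(M1)] $Z(1,\dots,1)/I_2(n)$: $\Gamma$ is a circle with label $n$, and there is one point $\ty a$.
\item[(M2)] $T(1,\dots,1)/I_2(n)$: a theta graph with labels $(2,2,n)$ and one point $\ty c$.
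\item[(M3)] $T(k,\dots,k)/I_2(n)$: a tetrahedron with $W=I_2(k)\times I_2(n)$ and one special vertex $x$, where $W_x=I_2(k)\times\ZZ_2$.
\item[(M4)] $T(k,k,k,k)/\langle\iota,\iota'\rangle$: a tetrahedron with two special vertices joined by an edge of label $k$, all other labels being $2$.
\item[(M5)] $T(2,2,2,2)/\iota$: a theta graph with two vertices $\ty d$ and one point $\ty c$.
\item[(M6)] $T(2,2,1,1)/\iota$: a circle through points $\ty d$ and $\ty c$, with an edge from $\ty d$ to a point $\ty b$.
\item[(M7)] $Z(p,p,q,q)/\iota$: an interior special point with link $S_{p,q}$, on a diameter whose ends are $\ty a_p$ and $\ty a_q$.
\end{itemize}
\end{ex}

\begin{ex}
The quotient $E=(S^2)^3/O(3)$ is the convex body of Gram matrices of three unit vectors. It has one face and four points $\ty a$, the matrices of rank one. Permutations and antipodal maps of the factors act on it as the reflection group $S_4$ of a regular tetrahedron. This gives:
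\begin{itemize}
\item[(M8)] $E/S_3$: a theta graph with labels $(2,2,3)$, one vertex $\ty e$ and one point $\ty c$.
\item[(M9)] $E/S_4$: a tetrahedron with $W=S_4\times\ZZ_2$ and one vertex $\ty e$.
\end{itemize}
\end{ex}

\begin{ex}
Let $SO(3)$ act on the manifold $SU(3)/T^2$ of ordered triples of orthogonal lines in $\CC^3$. A triple has nontrivial isotropy exactly when one of its lines is real. The quotient is $S^3$, and its singular set is a tripod with labels $2$ whose leaves have link $S_{2,1}$. The group $S_3$ permutes the lines and the legs. At the centre the slice consists of the real symmetric matrices with zero diagonal, and the transpositions act as reflections. By Smith theory they fix $2$-spheres, which meet in a circle. Dividing by $S_3$ gives:
\begin{itemize}
\item[(M10)] a loop with label $3$ at a vertex $(2,3,3)$, with an edge from this vertex to a point $\ty b$.
\end{itemize}
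\end{ex}

\section{Comparison geometry of the orbit space}\label{comparison}

From now on $X$ has diameter one and curvature at least $-\eps$. All assertions are meant for $\eps$ below a universal constant. We prove them by considering a sequence of counterexamples with $\eps\to0$. The symbol $o(\cdot)$ refers to this sequence, and we pass to subsequences freely. Distances are written $|xy|$, and \emph{comparison angles} are those of Euclidean triangles. By Toponogov's theorem, each angle of a triangle of bounded size is at least its comparison angle minus $o(1)$. The \emph{perimeter} of three directions is the sum of their mutual distances.

\subsection{Four special points}

\begin{lem}\label{four}
Let $x_1,\dots,x_4$ be points of an admissible space, at bounded distance from each other, at which any three directions have perimeter at most $\pi$. Join them by shortest paths. Up to errors $o(1)$, all twelve angles equal their comparison angles, the three angles at each point add up to $\pi$, and these three angles are the same at all four points. Moreover, for distinct $i,j,k,l$ we have $|x_ix_j|-|x_kx_l|=o(\Delta)$, where $\Delta$ is the largest of the six distances.
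\end{lem}

\begin{proof}
The twelve angles add up to at most $4\pi$, and the comparison angles add up to $4\pi$. This proves the first two claims. All angles are at most $\pi/2$. Divide the distances by $\Delta$ and pass to the limit.

If the six limits are positive, we get four Euclidean triangles with angle sum $\pi$ at each vertex. Unfolding three of them around the fourth produces a triangle, subdivided by the midpoints of its sides. So opposite sides are equal and the four triangles are congruent.

Otherwise we may assume that $|x_1x_2|\to0$ and that $|x_1x_3|$ has a positive limit. Then the angle at $x_3$ between $x_1$ and $x_2$ tends to $0$, so the other two angles at $x_3$ tend to $\pi/2$. Hence $|x_1x_4|$ has a positive limit as well, and the same reasoning applies at $x_4$. The triangle $x_1x_3x_4$ thus has two right angles in the limit, so $|x_3x_4|\to0$. The angles at each point tend to $0,\pi/2,\pi/2$, and the claims follow.
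\end{proof}

\begin{prop}\label{five}
An admissible space has at most four special points. In particular,
\begin{equation}\label{count}
\sum_{x\in X\ \mathrm{special}}[W:W_x]\le4 .
\end{equation}
\end{prop}

\begin{proof}
Suppose there are at least five. Every point is within distance one of a special point, so we can choose five at bounded distance. By Lemma \ref{four}, the ratio of any two of their ten distances tends to $1$. By Lemma \ref{admissible}, we obtain four points in $S_{1,1}$ at mutual distances at least $\pi/3$. But there are no four unit vectors in $\RR^3$ with inner products at most $-\frac12$. The inequality \eqref{count} is the statement for the development.
\end{proof}

\begin{lem}\label{pole}
If $p>1$, then every triple in $S_{p,1}$ with perimeter $\pi$ contains the singular pole.
\end{lem}

\begin{proof}
The three distances must be the same as in $S_{1,1}$. So every round shortest path between two of the points keeps its length in $S_{p,1}$, and hence consists of meridians. If two of the points are antipodal in $S_{1,1}$, they are therefore the poles. Otherwise the three paths form a great circle through the poles. A shortest path cannot pass through the singular pole, so this pole is one of the three points.
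\end{proof}

Let $\Sigma(\vartheta)/\ZZ_2$ denote the quotient of $\Sigma(\vartheta)$ by a half-turn exchanging the poles. For $\vartheta\le\pi$ its diameter is $\pi/2$. We call a link \emph{narrow} if its diameter is at most $110^\circ$, or if it is $\Sigma(4\pi/3)/\ZZ_2$.

\begin{prop}\label{edges}
Let an admissible space have four special points $x_1,\dots,x_4$, and let the link of $x_1$ be some $S_{p,q}$. Let $\sigma$ be an edge of cone angle at most $4\pi/3$ which starts at $x_1$ and ends at a point $w$ with narrow link. Then $w$ is one of $x_2,x_3,x_4$. Two such edges starting at $x_1$ end at different points.
\end{prop}

\begin{proof}
We include the endpoints in $\sigma$. Let $\sigma$ start at the pole of angle $2\pi/p$, so that $p\ge3/2$. By Lemma \ref{four}, and by Lemma \ref{pole} for $S_{3/2,1}$, we may assume that $\sigma$ makes an angle $o(1)$ with the shortest path to $x_2$. Put $D=|x_1x_2|$.

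We first show that $\sigma$ comes within distance $o(D)$ of $x_2$. Since $\sigma$ is locally shortest, the angle comparison applies to it, with its length as a side length. If its length $\ell$ is at least $D$, then $|\sigma(D)x_2|=o(D)$. If $\ell<D$, consider the comparison triangle with sides $\ell$, $D$ and $|wx_2|$. Its angle at $x_1$ is $o(1)$, and its angle at $w$ is at most $2\pi/3+o(1)$. So its angle at $x_2$ lies between $\pi/3-o(1)$ and $\pi/2$, and $|wx_2|=o(D)$.

Let $A$ be the set of special points at distance $o(D)$ from $x_2$. By Lemma \ref{four} it has at most two elements. We claim that $w\in A$. If not, we may renumber so that the distance between $\sigma$ and $A$ is $|vx_2|=o(D)$, with $v\in\sigma$ and $v\ne x_2$. Let $u$ be a direction from $v$ to $x_2$. Either $v=w$, or $u$ lies on the equator of $\Sigma(\vartheta)$ with $\vartheta\le4\pi/3$. In both cases the spherical law of cosines gives:
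\begin{itemize}
\item[($*$)] All directions at $v$ are within $2\pi/3$ of $u$, and any two directions at distance $2\pi/3-o(1)$ from $u$ are at distance $o(1)$ from each other.
\end{itemize}

\noindent{\it Case 1: $A=\{x_2\}$.} A triple in $S_{1,1}$ with perimeter $\pi$ meets every closed hemisphere. So the direction from $x_2$ to $v$ is within $\pi/4+o(1)$ of the direction to some other $x_k$. In the triangle $x_2vx_k$, the comparison angle at $x_k$ is $o(1)$. Hence the angle at $v$ is at least $3\pi/4-o(1)$, contrary to ($*$).

\noindent{\it Case 2: $A=\{x_2,x_3\}$.} The angle at $x_2$ between $x_1$ and $x_3$ is $\pi/2-o(1)$. Let $\beta$ be the angle at $x_2$ between $v$ and $x_3$. By the perimeter bound, the angle at $x_2$ between $v$ and $x_1$ is at most $\pi/2-\beta+o(1)$. Using also $|vx_3|\ge|vx_2|$, we get
\[
\angle x_2vx_1\ge\pi/2+\beta-o(1),\qquad \angle x_2vx_3\ge\pi-2\beta-o(1).
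\]
By ($*$), both angles tend to $2\pi/3$, and $\angle x_1vx_3=o(1)$. However, the triangle $x_1vx_3$ has comparison angle $o(1)$ at $x_1$ and angle at most $\pi/2$ at $x_3$. So its angle at $v$ is at least $\pi/2-o(1)$, a contradiction.

Thus $w\in A$. By Lemma \ref{four}, $\sigma$ makes an angle $o(1)$ with the chosen shortest path from $x_1$ to $w$. The last assertion follows, because the poles of $S_{p,q}$ are at distance $\pi/2$.
\end{proof}

\subsection{The distance to a face}
Let $f$ be the distance to a union $F$ of faces. A shortest path from a regular point to $F$ ends where $F$ is smooth and totally geodesic. The usual second variation argument therefore gives
\begin{equation}\label{concave}
f''\le\eps f
\end{equation}
along shortest paths, in the barrier sense (compare \cite[Section 3.3]{Pe2}). If $f$ has no critical points in some region, an invariant gradient-like vector field on $M$ gives a stratified product structure there.

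\begin{lem}\label{sharp}
Let $\partial X\neq\emptyset$. Then every interior vertex is either a dihedral orbifold point or a special point with link $S_{p,q}$.
\end{lem}

\begin{proof}
Any other interior vertex $x$ has a link of diameter at most $\arccos\frac13$, with nontrivial orbifold fundamental group. Take $F=\partial X$ and an interior point $z\ne x$. Let a shortest path between $x$ and $z$ make angles $\eta$ at $x$ and $\zeta$ at $z$ with shortest paths to $F$. Applying \eqref{concave} in both directions gives $\cos\eta+\cos\zeta\le\eps$, so $\zeta>\pi/2$. Thus $f$ has a gradient-like field on the interior minus $x$, which we may take to be radial near $x$. The interior is then the cone over the link of $x$, contrary to Lemma \ref{simply}.
\end{proof}

\begin{lem}\label{product}
If two faces $F_1,F_2$ are disjoint, then $X$ has no special points, and it is isomorphic to $F_1\times[0,1]$ as an orbifold.
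\end{lem}

\begin{proof}
Let $f_j$ be the distance to $F_j$, and let $h$ be the distance between the two faces. At the midpoint of a shortest path between them, $f_1+f_2$ equals $h$ and has non-positive derivative in all directions. By \eqref{concave}, we have $h\le f_1+f_2\le(1+o(1))h$ everywhere.

Let $z\in X$; by symmetry assume $f_1(z)\ge h/2$. Along a shortest path from $z$ to $F_1$, the function $f_2$ increases by at least $f_1(z)-o(h)$. By \eqref{concave}, its initial slope is $1-o(1)$. If $z\notin F_2$, the directions to the two faces thus make an angle $\pi-o(1)$, so $z$ is neither critical nor special. If $z\in F_2$, the link contains a point at distance $\pi/2-o(1)$ from the directions tangent to $F_2$. The list in Subsection \ref{links} then shows that $F_2$ is a cell, and likewise $F_1$. So both faces have product collars, and the region between the collars is a product.
\end{proof}

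\section{Almost non-negative curvature implies ellipticity}\label{proof}

We now prove Theorem \ref{main}. If $\partial X=\emptyset$, it follows from Propositions \ref{MV} and \ref{five}. So let $\partial X\ne\emptyset$. We show that $X$ is split by two cells or is a model, in the sense of Propositions \ref{split} and \ref{model}.

First, $X$ is not a hyperbolic tetrahedral orbifold, nor the product of a hyperbolic triangle orbifold with an interval. There are finitely many of these with labels at most $6$. Each is finitely covered by a closed manifold whose fundamental group is not virtually nilpotent. By \cite{FY}, such a manifold is not almost non-negatively curved.

Suppose that two faces are disjoint, so that $X=F_1\times[0,1]$. By Lemma \ref{simply}, $F_1$ is a sphere with at most two cone points, or a polygon without cone points. If it has four or more sides, Lemma \ref{product} applies to any two non-adjacent sides and shows that it is a rectangle. If it is a triangle, it is spherical or Euclidean. In the remaining cases it is, as an orbifold, some $S_{p,q}$ or half of it. So $X$ is a model, with $N$ equal to $T^3$, $S^2\times S^1$ or $S^3\times S^1$.

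From now on any two faces meet. In particular, $X$ is a ball. By a \emph{diameter} we mean an unknotted proper arc in $X$. The mirror image in $DX$ of a point $x$ is denoted by $x'$.

\subsection{The interior of the orbit space}

\begin{lem}\label{interior}
Every interior vertex is special, and every interior edge starts at such a vertex. All interior vertices and edges lie on one diameter.
\end{lem}

\begin{proof}
For a prime $r$, let $\Theta_r$ be the union of the closed interior edges with label divisible by $r$. It contains no closed curve and no arc joining two boundary points. Indeed, the linking number modulo $r$ with such a curve would define an orbifold covering, contrary to Lemma \ref{simply}.

Suppose that there is a dihedral vertex. At least two edges of $\Theta_2$ meet there, so all interior leaves of the forest $\Theta_2$ are special. Hence some edge $\sigma\subset\Theta_2$ joins a dihedral vertex $y$ to an interior special point $x$. By Proposition \ref{edges}, the development has fewer than four special points. So there is just one face, and $x$ is the only interior special point. It follows that $\Theta_2$ is a path from $x$ to $\partial X$ through all dihedral vertices, and that $y$ has labels $(2,2,n)$ with $n$ odd. Let $\tau$ be the edge of label $n$ at $y$.

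If $\tau$ does not end at $x$, then it lies on a closed curve of edges in $DX$ which avoids $x$ and $x'$. We pass to the double covering branched along this curve. If $\tau$ ends at $x$, we pass to the $\ZZ_2^2$-covering branched along $\sigma\cup\tau$ and its mirror image. In both cases $x$ and $x'$ have four preimages altogether, and the link over $y$ is $\Sigma(4\pi/n)/\ZZ_2$, which is narrow. This contradicts Proposition \ref{edges}, applied to a lift of $\sigma$ in the first case and of $\tau$ in the second.

So all interior vertices are special. By the first paragraph, every interior edge starts at one of them, and no edge is a loop. By \eqref{count} there are at most two of them, and by Proposition \ref{edges} these are not joined by two edges. The singular set of the interior therefore lies on a proper arc.

If it does not fill this arc, we can choose the arc to be unknotted. Suppose that it fills the arc and that the arc is knotted. Its double is then the connected sum of a nontrivial knot and the mirror image of that knot. The double covering of $DX$ branched along it has fundamental group $\Pi*\Pi$, where $\Pi\ne1$ by the Smith conjecture \cite{MB}. Its universal covering contradicts Proposition \ref{five}.
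\end{proof}

\subsection{The case when there is no interior special point}
By Lemma \ref{interior} the interior is regular. So $X$ is determined by its boundary, and all leaves of $\Gamma$ have type $\ty b$.

Let $\Gamma_0\subset\Gamma$ be the union of the closed edges which separate two different faces. Since any two faces share an edge, $\Gamma_0$ is connected. By Euler's formula there are at most four faces, and $\Gamma_0$ is empty, a circle, a theta graph, or the $1$-skeleton of a tetrahedron. The rest of $\Gamma$ consists of trees, each attached to $\Gamma_0$ in at most one point, its \emph{foot}. A \emph{stem} is a single edge from a foot to a point $\ty b$.

If there are no special points, then $\Gamma=\Gamma_0$, and $X$ is a spherical or flat Coxeter orbifold, hence a model. So we assume that there are special points. We call $[W:W_x]$ the \emph{weight} of $x$; by \eqref{count} the total weight is at most four.

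We will use the following observation. Suppose that an edge of label $2$ has an orbifold foot at which the edges of $\Gamma_0$ have labels $2$ and $n$. In the development, the link over this foot is $\Sigma(4\pi/n)/\ZZ_2$. If the edge starts at $\ty b$ or $\ty c$ and the total weight is four, then Proposition \ref{edges} forces $n=2$.

\medskip
\noindent{\it Case 1: one face.} There are at most four special points, and $\Gamma$ is a forest.

Suppose that $\Gamma$ has a trivalent vertex. If there were four special points, then types $\ty d$ and $\ty e$ would be excluded by Lemma \ref{four}, since their links in $DX$ have diameter at most $\pi/4$. Some edge would then join $\ty b$ or $\ty c$ to an orbifold vertex, contrary to Proposition \ref{edges}. Hence $\Gamma$ is a tripod, and its three leaves are the only special points. One leg and an arc in the face joining the other two leaves split $X$.

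Otherwise $\Gamma$ and all special points lie on a simple closed curve in $\partial X$, which we choose to leave the special points in linear directions. If there are four, three or two special points, then $X$ is split by two opposite arcs of this curve, by an arc and the opposite point, or by the two points, respectively. If there is only one, we use it and any other point of the curve.

\medskip
\noindent{\it Case 2: two faces.} Here $W=I_2(n)$, where $n$ is the least label on the circle $\Gamma_0$. Special points have weight $1$ on the circle and weight $n$ off it.

If $n\ge3$, no special point lies on the circle. So there is exactly one special point, and $n\le4$. If it has type $\ty a$, we have (M1). Otherwise it is the end of a stem whose foot has labels $(2,n,n)$. Then $n=3$, and we have (M10).

Let $n=2$. If all special points lie on the circle, they have type $\ty c$, and we argue as at the end of Case 1.

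Suppose that exactly one lies off the circle. It is a point $\ty a$ or the end of a stem, and all labels are $2$. If no foot is special, let $\gamma_-$ be the stem, or an arc from $\ty a$ to the circle. There are at most two points $\ty c$. Let $\gamma_+$ be the edge between them disjoint from $\gamma_-$, or the single point $\ty c$, or an ordinary point of the circle. These cells split $X$. If the foot is special, it has type $\ty d$, and there is at most one point $\ty c$. With such a point we have (M6). Without it, the foot and an arc in the face from $\ty b$ to the circle split $X$.

Suppose that two special points lie off the circle. Then the total weight is four, and none lies on the circle. By Proposition \ref{edges} no tree branches, and by the observation above all labels are $2$. For each of the two special points, take its edge to the circle if there is one, and an arc in its face to the circle otherwise. Choosing these two cells disjoint, we split $X$.

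\medskip
\noindent{\it Case 3: three faces.} A special point off $\Gamma_0$ has weight $|W|/2\ge4$. If there is one, then it is the only special point, $W=\ZZ_2^3$, and all labels are $2$ by the observation above. Join it to one of the three arcs of $\Gamma_0$, by its stem or by an arc in its face. This cell and the face not adjacent to that arc split $X$.

Otherwise $\Gamma=\Gamma_0$. If there is no point $\ty c$, the two trivalent vertices split $X$. A point $\ty c$ has weight $|W|/4$, so in its presence the labels are $(2,2,n)$ with $n\le4$. For $n=4$ we have (M2), and for $n=3$ we have (M2) or (M8).

Let $n=2$. If there are two points $\ty c$, the trivalent vertices are not special. Two disjoint edges, joining the points $\ty c$ to different trivalent vertices, then split $X$. If there is one point $\ty c$ and both trivalent vertices are special, we have (M5). In the remaining case, $X$ is split by the edge from $\ty c$ to a non-special vertex together with the other vertex.

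\medskip
\noindent{\it Case 4: four faces.} Points off $\Gamma_0$ have weight at least $8$, so $\Gamma=\Gamma_0$. If there is a point $\ty c$, then it is the only special point and $W=\ZZ_2^4$. A face not containing it, together with the edge from $\ty c$ to the vertex opposite that face, splits $X$.

Otherwise the special points are vertices of the tetrahedron. Such a vertex $x$ has $W_x=I_2(k)\times\ZZ_2$ with $k\in\{2,3\}$. Its weight is $2$ exactly when all edges of the opposite face have label $2$. If $x$ has weight $2$ and is the only special point, then $x$ and the opposite face split $X$. If there are two special vertices, both have weight $2$, and we have (M4).

It remains to consider a single special vertex of weight $3$ or $4$. The irreducible Coxeter groups with a maximal parabolic subgroup of such an index are $I_2(3)$, $I_2(4)$ and $S_4$. They lead to (M3) and (M9).

\subsection{The case when there is an interior special point}
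Such a point has weight $|W|$. We choose the diameter of Lemma \ref{interior} so that it passes through the poles at each interior special point. Where it ends at an ordinary point of a face, we let it meet the face perpendicularly.

\medskip
\noindent{\it Case 1: two interior special points.} There is one face and no further special point. By Proposition \ref{edges}, interior edges reach the boundary only at points $\ty o_n$. So the forest $\Gamma$ has no leaves and is empty. The face $\partial X$ and the part of the diameter between the two special points split $X$.

\medskip
In the remaining cases there is one interior special point $x$. Its link is $S_{p,q}$ with $p\le q$. The numbers $p,q$ are coprime, by the first paragraph of the proof of Lemma \ref{interior}. We call the two halves of the diameter the $p$-radius and the $q$-radius.

\medskip
\noindent{\it Case 2: two faces.} Then $W=\ZZ_2^2$, and $x$ is the only special point. By Proposition \ref{edges}, the interior edges end at points $\ty o_n$, and on different faces if there are two. So $\Gamma$ is a circle with label $2$, and we may assume that the diameter joins the two faces. One face and the radius leading to the other face split $X$.

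\medskip
\noindent{\it Case 3: one face, with two special points on it.} By Lemma \ref{four}, the types $\ty c',\ty d,\ty d',\ty e$ do not occur. By Proposition \ref{edges}, neither do $\ty t_2$ and $\ty t_3$. So $\Gamma$ is empty, or is one edge joining two points $\ty b$.

If $p\ge2$, consider the double covering of $DX$ branched along the doubled diameter. By Proposition \ref{five}, both special boundary points must be ends of the diameter, and we have (M7). The same model occurs if $p=1<q$ and the $q$-radius ends at a special point. Otherwise $p=1$, and we may assume that the $q$-radius ends at a non-special point. This radius and an edge or arc joining the two special boundary points split $X$.

\medskip
\noindent{\it Case 4: one face, with at most one special point on it, and $\Gamma=\emptyset$.} If there is no special point on the face, then $x$ and $\partial X$ split $X$. Let $z$ be such a point. If we can choose the diameter to end at $z$, then $z$ and the opposite radius split $X$.

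Otherwise $p\ge2$ and $z$ has type $\ty a$. The double covering branched along the doubled diameter has four special points. If $p\ge3$, it contains two edges from $x$ to $x'$, with cone angles $4\pi/p$ and $4\pi/q$. This contradicts Proposition \ref{edges}. Hence $p=2$, and $X$ is split by the $q$-radius and an arc in the face from $z$ to the point $\ty o_2$.

\medskip
\noindent{\it Case 5: one face, with at most one special point on it, and $\Gamma\ne\emptyset$.} Put $\alpha=\arccos(1/\sqrt3)<55^\circ$. The spherical triangle $\Delta$ with angles $\pi/2,\pi/3,\pi/3$ has sides $\alpha,\alpha,\pi-2\alpha$. Its double is the link in $DX$ of a point $\ty t_3$.

Suppose first that both radii are edges ending at leaves of $\Gamma$. Then $(p,q)=(2,3)$. Since $\Gamma$ has at most three leaves, these two are joined by a path in $\Gamma$. This path and the doubled diameter form a theta graph in $DX$. In the $\ZZ_2^2$-covering branched along it, $x$ and $x'$ have four preimages. So there is no other special point, and the $q$-radius ends at a point $\ty t_3$.

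The link over this point is the double of a quadrilateral, made of four copies of $\Delta$ around their right angles. The distances from any point of this link to the two centres add up to at most $2\alpha$. So its diameter is at most $2\alpha$, and it is narrow. The lifted $q$-radius has cone angle $4\pi/3$, and we have a contradiction to Proposition \ref{edges}.

Therefore $\Gamma$ is a single edge from a point $\ty b$ to an end $y$ of the diameter, where $y$ has type $\ty t_2$ or $\ty t_3$. If $y$ has type $\ty t_2$, then this edge and the radius opposite to $y$ split $X$.

It remains to exclude type $\ty t_3$. We first check that triples of directions at $y\in DX$ have perimeter at most $\pi$. The triangle $\Delta$ has perimeter $\pi$. Let $1\le\kappa<4$. By Reshetnyak's majorization theorem \cite{AKP}, $\Delta$ is the image of a convex domain in the sphere of curvature $\kappa$ under a $1$-Lipschitz map which preserves boundary length. Triples in the double of this domain, and hence in the double of $\Delta$, have perimeter at most $2\pi/\sqrt\kappa$. Now let $\kappa\to4$.

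So Lemma \ref{four} applies to $x$, $x'$, $y$ and the point $\ty b$. The limits $\theta_1,\theta_2,\theta_3$ of the angles at $x$ add up to $\pi$. They are at most $\arccos\frac13$, because they also occur at $y$. The link of $x$ is $S_{3,r}$ for some $r\ge1$, so we obtain a triple in $S_{3,1}$ with distances $\theta_1,\theta_2,\theta_3$. By Lemma \ref{pole} it contains the singular pole. After renumbering, the other two points have distances $\beta_j=\pi/2-\theta_j$, $j=1,2$, from the regular pole, and distance $\beta_1+\beta_2$ from each other.

View $S_{3,1}$ as the quotient of $S^3$ by the circle with weights $1$ and $3$. Then, for some $\varphi$,
\[
\cos(\beta_1+\beta_2)=\max_t\bigl(\cos\beta_1\cos\beta_2\cos t+\sin\beta_1\sin\beta_2\cos(3t+\varphi)\bigr).
\]
Putting $t=0$ shows that $\cos\varphi=-1$ and that the maximum is attained at $t=0$. The second derivative there gives $\tan\beta_1\tan\beta_2\le\frac19$. On the other hand, $\theta_j\le\arccos\frac13$ gives $\tan\beta_1\tan\beta_2\ge\frac18$. This contradiction completes the proof of Theorem \ref{main}. \qed

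\end{document}
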